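\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}

\title{The space of contact forms with large systolic ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every closed co-oriented contact manifold of dimension at least three, the contact forms whose systolic ratio exceeds a given constant form a contractible space, and every contact form can be brought into this space by a bounded change on a set of arbitrarily small measure. More generally, a contact form can have the short closed Reeb orbits of one prescribed form while agreeing, away from these orbits and from a set of small measure, with another. We deduce that the volume and any finite initial part of the prime period spectrum can be prescribed independently.
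\end{abstract}

\maketitle

\section*{Introduction and main results}

A closed Riemannian surface of small area must carry a short closed geodesic: the squared length of a shortest non-constant one is at most a universal multiple of the area. This goes back to Loewner for the torus and to Pu for the projective plane. Gromov \cite{gro83} treated all surfaces other than the sphere, and Croke \cite{cro88} the sphere. \'Alvarez Paiva, Balacheff and Tzanev \cite{apbt16} extended such bounds to Finsler metrics.

Geodesic flows are Reeb flows, and following \cite{apb14} one can pose the same problem in contact geometry. Throughout the paper, $\xi$ is a co-oriented contact structure on a closed manifold $M$ of dimension $2n+1\geq 3$, and $\F$ is the space of contact forms defining $\xi$ and its co-orientation, with the $C^\infty$-topology. For $\alpha\in\F$ we write $R_\alpha$ for the Reeb vector field, $\phi^t_\alpha$ for its flow, and $T_{\min}(\alpha)$ for the least period of a closed orbit, which is $+\infty$ if there is no such orbit. The systolic ratio of $\alpha$ is
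\[
\rho(\alpha):=\frac{T_{\min}(\alpha)^{n+1}}{\vol(\alpha)},\qquad\text{where}\quad \vol(\alpha):=\int_M\alpha\wedge d\alpha^n .
\]

Zoll forms, whose Reeb flow is a free circle action, are local maximizers of $\rho$ in the $C^2$-topology, see \cite{abhs18a,ab23,abe23}. There is however no global bound. Abbondandolo, Bramham, Hryniewicz and Salom\~ao showed that $\rho$ is unbounded on $\F$, first for the tight three-sphere \cite{abhs18a} and then for every contact three-manifold \cite{abhs19}. Sa\u{g}lam \cite{sag21,sag24} proved this in all dimensions. In dimension three there are also examples with index bounds \cite{abhs18b} and Bott-integrable ones \cite{ghs26}. All these constructions start from special contact forms, adapted to an open book decomposition or to an integral of motion.

What is known in general is therefore that the sets
\[
\F_c:=\{\alpha\in\F\mid\rho(\alpha)>c\},\qquad c>0,
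\]
are not empty. In this paper we determine their homotopy type and show that they contain a modification of every contact form. Two elements of $\F$ differ by a positive factor, so they can be compared pointwise. We fix a probability measure $\mu$ on $M$ with a smooth positive density.

\begin{theorem}\label{thmA}
For every $c>0$ the following facts hold.
\begin{enumerate}[(i)]
\item The space $\F_c$ is contractible.
\item Let $\beta\in\F$, and let $\Lambda>1$ satisfy $\Lambda^{n+1}\rho(\beta)>c$. Then for every $\epsilon>0$ there exists $\gamma\in\F_c$ with
\[
\beta\leq\gamma\leq\Lambda\beta\qquad\text{and}\qquad\mu(\{\gamma\neq\beta\})<\epsilon .
\]
In particular, $\F_c$ is $L^q$-dense in $\F$ for every $1\leq q<\infty$.
\end{enumerate}
\end{theorem}

By (i), one can move from a Zoll form to forms of arbitrarily large systolic ratio along a path on which $\rho$ stays above any given number smaller than its initial value. By (ii), the unit cotangent bundle of any closed Finsler manifold acquires an arbitrarily large systolic ratio if it is suitably pushed outwards over a set of directions of small measure. The Corollary below shows that the condition on $\Lambda$ cannot be weakened in general, and that density can fail for $q=\infty$.

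Statement (ii) is a special case of a more precise result. For $T>0$ let
\[
P_T(\alpha):=\{x\in M\mid \phi_\alpha^t(x)=x\text{ for some }t\in(0,T]\}.
\]
We say that $\gamma$ lies \emph{between} $\alpha$ and $\beta$ if $\min\{\alpha,\beta\}\leq\gamma\leq\max\{\alpha,\beta\}$ at every point. In this case $\gamma=\alpha$ wherever $\alpha=\beta$.

\begin{theorem}\label{thmB}
Let $\alpha,\beta\in\F$ be arbitrary. For all $T,\epsilon>0$ there exists $\gamma\in\F$ between $\alpha$ and $\beta$ such that:
\begin{enumerate}[(i)]
\item $P_T(\gamma)=P_T(\alpha)$, and $\gamma=\alpha$ in a neighborhood of this set;
\item $\mu\bigl(\{\gamma\neq\beta\}\setminus P_T(\alpha)\bigr)<\epsilon$.
\end{enumerate}
\end{theorem}

The set $P_T(\alpha)$ has measure zero when $\alpha$ is non-degenerate. In that case the closed orbits of period at most $T$, together with the germ of the form along them, put no restriction on the volume. Their periods are not restricted either, as the next theorem shows. It is a counterpart of Lohkamp's theorem \cite{loh96} on the volume and the first eigenvalues of the Laplacian.

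\begin{theorem}\label{thmC}
Let $0<T_1\leq\dots\leq T_\ell\leq T$ and $V>0$. There exists $\gamma\in\F$ with $\vol(\gamma)=V$ which has exactly $\ell$ closed Reeb orbits of minimal period at most $T$, and their minimal periods are $T_1,\dots,T_\ell$.
\end{theorem}

In particular $\rho$ takes every value in $(0,+\infty)$, whether or not the Weinstein conjecture holds for $\xi$.

On the standard contact sphere $S^{2n+1}$, the elements of $\F$ correspond to starshaped domains $X\subset\C^{n+1}$, that is, to compact neighborhoods of the origin whose boundary is smooth and transverse to the radial direction. The order of forms corresponds to inclusion, and $\vol$ is $(n+1)!$ times the Euclidean volume.

\begin{corollary*}
\begin{enumerate}[(i)]
\item For $R>1$, the supremum of $\rho$ over the starshaped domains which contain the unit ball and lie in the concentric ball of radius $R$ equals $R^{2n+2}$.
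\item Let $X$ be a starshaped domain with non-degenerate boundary, and let $T>0$ and $\ell\in\N$. Then $X$ contains starshaped domains of arbitrarily small volume which have the same closed characteristics of action at most $T$ and the same first $\ell$ Ekeland--Hofer capacities as $X$.
\end{enumerate}
\end{corollary*}

Particular domains with small volume and large capacity were found by Hermann \cite{her98}, and particular domains with equal Gutt--Hutchings capacities and different volumes by Kerman and Liang \cite{kl21}. Our construction does not control the indices of the long orbits, so it says nothing on the question from \cite{abhs18b} whether $\rho$ is bounded on dynamically convex forms.

The plug of \cite{abhs18a,abhs19,sag21} is inserted where the Reeb flow is periodic. It removes volume by twisting many small balls, which a rotation prevents from returning quickly. We borrow the idea of working in many thin tubes with a long return time, but we find the tubes in the given flow, so that no open book is needed. In Section~\ref{generic} we show that, after a small perturbation, almost no point is periodic. In Section~\ref{boxes} we adapt the tower construction behind the Kakutani--Rokhlin lemma of ergodic theory (see \cite{hal56}) to cover a definite fraction of the non-periodic points by disjoint thin flow boxes of any prescribed length. Long flow boxes also appear, for a different purpose, in \cite{hut22}. In Section~\ref{plug} we replace $\alpha$ by $\beta$ in the core of each box, in such a way that orbits still need a long time to cross it. In Section~\ref{proofs} we iterate this step and deduce the theorems. We work with families of forms throughout, because Theorem~\ref{thmA}~(i) requires it.

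\section{Contact forms with few periodic points}\label{generic}

We fix $k\geq0$ and set $Q:=[-1,1]^k$, which is a point when $k=0$. A \emph{family} of forms or functions is one depending smoothly on $p\in Q$. We extend it to a neighborhood of $Q$ in $\R^k$ when convenient.

\begin{proposition}\label{prop:generic}
Let $\alpha_p\in\F$ and $f_p\in C^\infty(M)$ be families. Every neighborhood of $0$ in $C^\infty(M)$ contains a function $u:M\to[0,1]$ such that, for every $p\in Q$, the periodic points of the Reeb flow of $e^{uf_p}\alpha_p$ which lie in $\{f_p\neq0\}$ form a null set.
\end{proposition}

Before the proof we collect some standard facts. Reeb vector fields have no zeros, so the periods of closed orbits have a positive lower bound which is locally uniform on $\F$. By continuous dependence of flows,
\begin{equation}\label{closed}
\{(\alpha,x)\mid x\in P_T(\alpha)\}\ \text{ is closed in }\F\times M .
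\end{equation}
Hence $P_T(\alpha)$ is compact, $T_{\min}$ is positive and lower semicontinuous, and $\F_c$ is open. Moreover, $T_{\min}(\alpha)>T$ if and only if $P_T(\alpha)=\emptyset$.

From the identity $d(e^g\alpha)=e^g(dg\wedge\alpha+d\alpha)$ one gets
\begin{equation}\label{reeb}
R_{e^g\alpha}=e^{-g}(R_\alpha+Z_g),\qquad\text{where } Z_g\in\xi\ \text{ and }\ d\alpha(Z_g,\cdot)=dg\ \text{ on }\xi .
\end{equation}
Let $\B$ be the closed unit ball of $\C^n$, let $\omega_0$ be the standard symplectic form, and let $\lambda_0:=\frac12\omega_0(z,\cdot)$. A \emph{box} for $\alpha$, of radius $r$ and length $4L$, is an embedding
\[
\Psi:r\B\times[-2L,2L]\to M\qquad\text{with}\qquad\Psi^*\alpha=\lambda_0+dt .
\]
We identify a box with its image and use $(z,t)$ as coordinates on it, so that $R_\alpha=\partial_t$. By Darboux's theorem, every point is the center of a small box.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
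Choose non-negative functions $u_j$, $j\in\N$, which span a dense subspace of $C^\infty(M)$. Give $\Omega:=[0,1]^\N$ the product topology and the product Lebesgue measure. After multiplying the $u_j$ by small positive constants, we may assume that $u_s:=\sum_js_ju_j$ converges in $C^\infty(M)$ uniformly in $s\in\Omega$, takes values in $[0,1]$, and lies in the given neighborhood. We shall show that $u_s$ has the required property for almost every $s$.

Let $\phi^t_{s,p}$ be the Reeb flow of $e^{u_sf_p}\alpha_p$, set $m:=k+1$, and define
\[
\Phi:\Omega\times Q\times M^m\times\R^m\to M^m,\qquad
\Phi(s,p,x,t):=\bigl(\phi^{t_i}_{s,p}(x_i)\bigr)_{i=1}^m .
\]
This map is smooth in $(p,x,t)$ and in any finite set of the $s_j$, and its derivatives are continuous in all the variables. For $J\subset\N$ with $m$ elements write $s_J:=(s_j)_{j\in J}$. Let $Z_J$ be the set of points $(s,p,x,t)$ at which $\Phi=x$ and the differential of $\Phi$ with respect to $(s_J,t)$ has rank $2m$.

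We claim that if $x_1,\dots,x_m\in\{f_p\neq0\}$ lie on distinct closed orbits of $\phi_{s,p}$, with minimal periods $t_1,\dots,t_m$, then $(s,p,x,t)\in Z_J$ for some $J$. Set $\alpha:=e^{u_sf_p}\alpha_p$ and consider the continuous linear maps
\[
D_i:C^\infty(M)\to T_{x_i}M/\R R_\alpha(x_i),\qquad
D_i(v):=\Bigl[\frac{d}{da}\Big|_{a=0}\phi^{t_i}_{e^{av}\alpha}(x_i)\Bigr].
\]
Take a small box in $\{f_p\neq0\}\setminus\{x_i\}$ which meets the $i$-th orbit exactly in its axis $\{z=0\}$ and misses the other $m-1$ orbits. Let $v$ be supported in the interior of this box and equal to $\tau(t)\operatorname{Re}z_1$ near the axis, where $\int\tau\,dt=1$. By \eqref{reeb}, the derivative of $R_{e^{av}\alpha}$ at $a=0$ equals $\tau(t)w$ along the axis, for a constant vector $w\in\C^n\setminus\{0\}$. The orbit of $x_i$ crosses the box once in the time interval $[0,t_i]$. By variation of constants, $D_i(v)$ is the class of the image of $w$ under the linearized flow. This image is a non-zero vector in $\xi$, so $D_i(v)\neq0$, while $D_j(v)=0$ for $j\neq i$.

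Since $v/f_p$ is smooth, the map $u\mapsto(D_i(uf_p))_{i=1}^m$ has rank at least $m$. By density, it sends $m$ of the functions $u_j$ to linearly independent vectors. The derivative of $\Phi$ with respect to $t_i$ is $R_\alpha(x_i)$ in the $i$-th factor, and the claim follows.

The set $Z_J$ is $\sigma$-compact, and so is its projection $Z_J'$ to $\Omega\times M^m$. Fix $x$ and the coordinates $s_j$ with $j\notin J$. The implicit function theorem, applied to $2m$ suitable components of the equation $\Phi=x$, shows that the corresponding slice of $Z_J$ is locally contained in the graph of a smooth map $p\mapsto(s_J,t)$. The values of $s_J$ which occur are thus covered by countably many smooth images of open subsets of $\R^k$, and form a null set in $\R^{k+1}$. By Fubini's theorem $Z_J'$ is a null set, and for almost every $s$ so is
\[
N_s:=\{x\in M^m\mid(s,x)\in Z'_J\text{ for some }J\}.
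\]

Fix such an $s$ and any $p\in Q$, and let $E$ be the $\sigma$-compact set of periodic points of $\phi_{s,p}$ in $\{f_p\neq0\}$. By the claim, an element of $E^m$ either belongs to $N_s$ or has two entries on the same orbit. Orbits are null sets in $M$, so tuples of the second kind form a null set too. Hence $E^m$ is a null set, and so is $E$.
\end{proof}

\section{Long flow boxes}\label{boxes}

Fix a Riemannian metric on $M$. The \emph{width} of a box $\Psi$ of radius $r$ and length $4L$ is $r\max\|\partial_z\Psi\|$. For $\sigma\in(0,1)$, its \emph{$\sigma$-core} is $\Psi(\sigma r\B\times[-L,L])$. The point of the following statement is that $\kappa$ depends neither on $\alpha$ nor on $L$.

\begin{proposition}\label{prop:boxes}
For every $\sigma\in(0,1)$ there is $\kappa=\kappa(n,\sigma)\in(0,1)$ with the following property. Let $\alpha\in\F$, let $L,\eta>0$, and let $C\subset M\setminus P_{6L}(\alpha)$ be compact. Then there are finitely many pairwise disjoint boxes for $\alpha$, of length $4L$ and of a common radius, such that:
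\begin{enumerate}[({a}1)]
\item the width and the contact volume of each box are less than $\eta$;
\item each box lies in the $2\eta$-neighborhood of $\phi_\alpha^{[-3L,3L]}(C)$;
\item the $\sigma$-cores cover a subset of $C$ of measure at least $\kappa\mu(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\mu(C)>0$. Set $I:=[-3L,3L]$. Given $x\in C$, Darboux's theorem provides an embedding $\psi$ of a small closed ball around $0\in\C^n$ with $\psi(0)=x$ and $\psi^*\alpha=\lambda_0$. The map $\Phi(z,t):=\phi_\alpha^t(\psi(z))$ satisfies $\Phi^*\alpha=\lambda_0+dt$, so it is an immersion. It is injective on $\{0\}\times I$ because $x\notin P_{6L}(\alpha)$. Hence it embeds $\overline D\times I$ for a smaller open ball $D$ around $0$. Choose finitely many such pairs $(\Phi_i,D_i)$ so that the sets $\Phi_i(D_i\times(-L,L))$ cover $C$.

Define inductively
\[
S_i:=\Bigl\{z\in D_i\Bigm|\Phi_i(\{z\}\times I)\cap\bigcup_{j<i}\Phi_j(S_j\times I)=\emptyset\Bigr\}.
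\]
Two orbit segments of duration $6L$ meet exactly when the second contains an endpoint of the first. The condition above thus involves only the points $\Phi_i(z,\pm3L)$, and by induction the $S_i$ are Borel sets. The sets $\Phi_i(S_i\times I)$ are pairwise disjoint. Every point of $\Phi_i(D_i\times\{0\})$ lies in $\Phi_j(S_j\times[-6L,6L])$ for some $j\leq i$, and therefore
\[
C\subset\bigcup_j\Phi_j(S_j\times[-7L,7L]).
\]
Divide $[-7L,7L]$ into $14$ intervals of length $L$. One of them, with midpoint $t_0$, accounts for a subset of $C$ of measure at least $\mu(C)/14$. We replace each $\Phi_j$ by $\phi_\alpha^{t_0}\circ\Phi_j$, which keeps the sets $\Phi_j(S_j\times I)$ disjoint. Then the finite Borel measures
\[
\nu_j(E):=\mu\bigl(C\cap\Phi_j(E\times[-L/2,L/2])\bigr),\qquad E\subset D_j,
\]
satisfy $\sum_j\nu_j(S_j)\geq\mu(C)/14$. Choose compact sets $K_j\subset S_j$ with $\sum_j\nu_j(K_j)\geq\mu(C)/15$. For small $r>0$, the closed $2r$-neighborhood $O_j$ of $K_j$ lies in $D_j$, and the sets $\Phi_j(O_j\times I)$ are still pairwise disjoint.

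The balls of radius $\sigma r$ centered at the points of the lattice $3r\Z^{2n}$ fill a fraction $\theta\in(0,1)$ of $\C^n$ which depends only on $n$ and $\sigma$. Averaging over all translations, we find a translate $\Gamma_j$ of this lattice with
\[
\sum_{w\in\Gamma_j}\nu_j\bigl(K_j\cap(w+\sigma r\B)\bigr)\geq\theta\,\nu_j(K_j).
\]
For each $w$ which gives a non-zero term we have $w+r\B\subset O_j$, and we set
\[
\Psi_{j,w}(z,t):=\Phi_j\bigl(w+z,\ t-\tfrac12\omega_0(w,z)\bigr),\qquad(z,t)\in r\B\times[-2L,2L].
\]
Then $\Psi_{j,w}^*\alpha=\lambda_0+dt$. If $r$ is small, then $|\omega_0(w,z)|\leq L$. So $\Psi_{j,w}$ is a box contained in $\Phi_j((w+r\B)\times I)$, and its $\sigma$-core contains $\Phi_j((w+\sigma r\B)\times[-L/2,L/2])$. These boxes are pairwise disjoint, and (a3) holds with $\kappa:=\theta/15$.

The derivatives of the $\Psi_{j,w}$ are bounded independently of $r$, which gives (a1) for small $r$. Each core contains a point $\Psi_{j,w}(z_*,t_*)$ of $C$. The segment $\Psi_{j,w}(\{z_*\}\times[-2L,2L])$ then lies in $\phi_\alpha^{[-3L,3L]}(C)$, and (a2) follows from the bound on the width.
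\end{proof}

\section{Construction and insertion of the plugs}\label{plug}

Let $\alpha\in\F$, $f\in C^\infty(M)$ and $T>0$. Let $U\subset M$ be open, and let $\chi:M\to[0,1]$ be smooth with support in $U$. We call the pair $(U,\chi)$ a \emph{plug for $(\alpha,f,T)$} if, for every $a\in[0,1]$, each point of $\supp\chi$ is an endpoint of an embedded Reeb orbit segment of $e^{a\chi f}\alpha$ which has duration $T$ and lies in $U$. It follows that, for all $\gamma\in\F$ and $a\in[0,1]$,
\begin{equation}\label{noshort}
\gamma=e^{a\chi f}\alpha\ \text{ on }U\quad\Longrightarrow\quad P_T(\gamma)\cap\supp\chi=\emptyset .
\end{equation}
By \eqref{closed} and the compactness of $[0,1]\times\supp\chi$, a plug remains a plug under small changes of $\alpha$ and $f$. We call pairs $(U,\chi)$ disjoint if their sets $U$ are disjoint. Finitely many pairwise disjoint plugs combine into a single one, by taking the union of the sets and the sum of the functions.

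\begin{proposition}\label{prop:plug}
Let $A,T>0$, and set $\sigma:=e^{-3A}$ and $L:=e^AT$. Suppose that $|f|\leq A$, and let $U$ be the interior of a box for $\alpha$ of length $4L$ whose width $\eta$ satisfies $\eta\|df\|_\infty\leq1/2$. Then there is a plug $(U,\chi)$ for $(\alpha,f,T)$ with $\chi=1$ in a neighborhood of the $\sigma$-core.
\end{proposition}

\begin{proof}
The vector field $Y(z,t):=(z/2,0)$ on the box satisfies $\alpha(Y)=0$ and $\imath_Yd\alpha=\lambda_0=\alpha-dt$. Let $g$ be any smooth function and let $R$ be the Reeb vector field of $e^g\alpha$. Then
\[
0=(dg\wedge\alpha+d\alpha)(Y,R)=dg(Y)\,\alpha(R)+\alpha(R)-dt(R),
\]
and since $\alpha(R)=e^{-g}$ we obtain
\begin{equation}\label{speed}
dt(R)=e^{-g}\bigl(1+dg(Y)\bigr).
\end{equation}

Since $\log(1/\sigma)>2A$, there is a smooth function $h:[0,1]\to[0,1]$ which equals $1$ near $[0,\sigma]$, vanishes near $1$, and satisfies $|sh'(s)|\leq1/(2A)$. Let $\tau:\R\to[0,1]$ be smooth, supported in $(-2L,2L)$ and equal to $1$ near $[-L,L]$. Set $\chi(z,t):=h(|z|/r)\tau(t)$, where $r$ is the radius of the box. Then $|d\chi(Y)|\leq1/(4A)$, and $|df(Y)|\leq1/4$ because $|Y|\leq\eta/2$. For $g=a\chi f$ with $a\in[0,1]$ we get $|dg(Y)|\leq1/2$, and by \eqref{speed}
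\[
0<dt(R)<2e^A .
\]
Near the boundary of the box we have $R=\partial_t$, so orbits can enter or leave $U$ only through the ends $t=\pm2L$. Along an orbit in $U$ the coordinate $t$ increases strictly, and by less than $2L$ in time $T$. The required segment is therefore the forward one for points with $t\leq0$, and the backward one for points with $t\geq0$.
\end{proof}

We now insert these plugs into a family of contact forms. Fix $\alpha_-\in\F$ and $A>0$, and call $\alpha\in\F$ \emph{admissible} if $\alpha_-\leq\alpha\leq e^A\alpha_-$. For $C\subset Q\times M$ we write $C_p:=\{x\in M\mid(p,x)\in C\}$.

\begin{proposition}\label{prop:step}
For every $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$, $k$, $\alpha_-$, $A$ and $\mu$, with the following property. Let $\alpha_p,\beta_p$ be families of admissible forms, let $T>0$ and $m\geq\epsilon$, and let $C\subset Q\times M$ be a compact set with
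\[
\mu(C_p)\leq m\qquad\text{and}\qquad\mu\bigl(C_p\cap P_{6e^AT}(\alpha_p)\bigr)=0\qquad\forall p\in Q.
\]
Then there are a family $\gamma_p$ between $\alpha_p$ and $\beta_p$ and a compact set $C'\subset C$ such that for every $p\in Q$:
\begin{enumerate}[({b}1)]
\item $P_t(\gamma_p)\subset P_t(\alpha_p)$ for all $t\in(0,T]$;
\item $\gamma_p=\beta_p$ on $C_p\setminus C'_p$;
\item $\mu(C'_p)\leq m-\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $N:=3^k$ and $\sigma:=e^{-3A}$, and let $\kappa$ be given by Proposition~\ref{prop:boxes}. Choose $b\geq1$ such that the contact volume of every admissible form, seen as a measure, lies between $b^{-1}\mu$ and $b\mu$. Choose $q\in\N$ with $6b^2/q<\epsilon/(4N)$, and set
\[
\delta:=\frac{\kappa\epsilon}{8q}.
\]
Write $\beta_p=e^{f_p}\alpha_p$, so that $|f_p|\leq A$, and set $L:=e^AT$. We say that a pair $(U,\chi)$ is \emph{good at $p$} if:
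\begin{enumerate}[({c}1)]
\item it is a plug for $(\alpha_p,f_p,T)$;
\item $\mu\bigl(\phi_{\alpha_p}^{[-3L,3L]}(\overline U)\bigr)<\epsilon/(4N)$;
\item $\mu(C_p\setminus G)<m-\delta$, where $G$ is the interior of $\{\chi=1\}$.
\end{enumerate}
These conditions are open in $p$. For (c2) and (c3), this holds because the compact sets involved stay inside any given neighborhood of themselves when $p$ varies slightly.

\smallskip
\emph{Step 1. Given $p$ and fewer than $N$ pairs $(U_i,\chi_i)$ which are good at $p$, there is a pair which is good at $p$ and disjoint from all of them.}

If $\mu(C_p)<\epsilon/2$, the pair $(\emptyset,0)$ will do. Otherwise, remove from $C_p$ the set $P_{6L}(\alpha_p)$ and the sets $\phi_{\alpha_p}^{[-3L,3L]}(\overline U_i)$. By (c2) the remainder has measure larger than $\epsilon/4$, so it contains a compact set $K$ with $\mu(K)\geq\epsilon/4$. The compact set $\phi_{\alpha_p}^{[-3L,3L]}(K)$ is disjoint from every $\overline U_i$. Apply Proposition~\ref{prop:boxes} to $K$, with $\eta\leq b/q$ so small that the boxes miss every $\overline U_i$ and Proposition~\ref{prop:plug} applies to them with $f=f_p$.

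Suppose that there are $\ell$ boxes. They all have the same contact volume $v<b/q$, and $\ell v\leq b$. Keep the $\lceil\ell/q\rceil$ boxes whose cores meet $K$ in the largest measure. Their total contact volume is at most $2b/q$, and their cores cover a subset of $K$ of measure at least $\kappa\mu(K)/q\geq2\delta$. Let $(U,\chi)$ be the union of the plugs which Proposition~\ref{prop:plug} assigns to these boxes. Then (c1) and (c3) hold. As the boxes have length $4L$,
\[
\phi_{\alpha_p}^{[-3L,3L]}(\overline U)=\phi_{\alpha_p}^{-3L}(\overline U)\cup\overline U\cup\phi_{\alpha_p}^{3L}(\overline U).
\]
The Reeb flow preserves the contact volume, so this set has $\mu$-measure at most $6b^2/q$. This proves (c2).

\smallskip
When $k=0$, a single good pair suffices. In general we must choose good pairs on overlapping sets of parameters so that they are disjoint. Give $\R^k$ the maximum norm, and call a pair \emph{$d$-good at $p$} if it is good at every $p'\in Q$ with $|p'-p|<d$. This is a closed condition on $p$.

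\smallskip
\emph{Step 2. There are finite sets of pairs $\mathcal P_1,\dots,\mathcal P_N$ and numbers $d_1\geq\dots\geq d_N>0$ such that the following holds for every $j$ and $p$. Let $F$ be a set of fewer than $N$ pairs, each of which, for some $i<j$, belongs to $\mathcal P_i$ and is $d_i$-good at $p$. Then some pair in $\mathcal P_j$ is $2d_j$-good at $p$ and disjoint from all pairs in $F$.}

Suppose that $\mathcal P_i$ and $d_i$ have been chosen for $i<j$. There are finitely many possible sets $F$, including the empty one. For each of them, the points $p$ which satisfy the hypothesis form a compact set $Q_F$. By Step~1, $Q_F$ is covered by finitely many open subsets of $Q$, on each of which some pair disjoint from those in $F$ is good. Let $\mathcal P_j$ consist of these pairs, for all $F$. By the Lebesgue number lemma, every sufficiently small $d_j$ has the required property.

\smallskip
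\emph{Step 3. Definition of $\gamma_p$.}

Set $d:=d_N/3$. For $v\in d\Z^k$ let $W_v'\subset W_v$ be the open cubes with center $v$ and radii $2d/3$ and $d$. We consider only those $v$ for which $W_v$ meets $Q$, and pick $p_v\in W_v\cap Q$. The cubes $W'_v$ cover $Q$. Call $v\neq w$ neighbors if $W_v$ meets $W_w$; then $|v-w|=d$ and $|p_v-p_w|<d_N$. Color the points $v$ with the numbers $1,\dots,N$ according to their class modulo $3d\Z^k$. Each $v$ has fewer than $N$ neighbors, and none of them has the color of $v$.

By induction on $j$, we assign to each $v$ of color $j$ a pair $(U_v,\chi_v)\in\mathcal P_j$ which is $2d_j$-good at $p_v$ and disjoint from the pairs of its neighbors of smaller color. Step~2 allows this, because the pair of a neighbor $w$ of color $i<j$ is $2d_i$-good at $p_w$ and hence $d_i$-good at $p_v$. As a result, for every $p\in Q$ the pairs $(U_v,\chi_v)$ with $p\in W_v$ are good at $p$ and pairwise disjoint.

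Let $a_v:\R^k\to[0,1]$ be smooth, supported in $W_v$ and equal to $1$ on $W_v'$, and let $G_v$ be the interior of $\{\chi_v=1\}$. Set
\[
\gamma_p:=\exp\Bigl(\sum_va_v(p)\chi_vf_p\Bigr)\alpha_p,\qquad C':=C\setminus\bigcup_v\,(W'_v\times G_v).
\]
By disjointness, $\gamma_p$ lies between $\alpha_p$ and $\beta_p$, and (b2) holds. Condition (c3) gives (b3). By \eqref{noshort}, $P_T(\gamma_p)$ misses $\supp\chi_v$ whenever $p\in W_v$. Hence $\gamma_p=\alpha_p$ in a neighborhood of $P_T(\gamma_p)$, which implies (b1).
\end{proof}

\section{Proof of the main theorems}\label{proofs}

The results stated in the introduction all come from the following one.

\begin{proposition}\label{prop:main}
Let $\alpha_p,\beta_p\in\F$ be families and let $T,\epsilon>0$. Suppose that there is an open set $O\subset M$, possibly empty, such that $P_T(\alpha_p)\subset O$ and $\alpha_p=\beta_p$ on $O$ for every $p$. Let $C\subset Q\times M$ be compact, with $C_p\subset\{\alpha_p\neq\beta_p\}$ for every $p$. Then there is a family $\gamma_p$ between $\alpha_p$ and $\beta_p$ such that
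\[
P_T(\gamma_p)=P_T(\alpha_p)\qquad\text{and}\qquad\mu\bigl(C_p\cap\{\gamma_p\neq\beta_p\}\bigr)<\epsilon\qquad\forall p\in Q.
\]
\end{proposition}

\begin{proof}
We may assume that $\epsilon<1$. Choose $\alpha_-$ and $A$ so that all the $\alpha_p$ and $\beta_p$ are admissible. All forms between them are then admissible too. Let $\delta$ be given by Proposition~\ref{prop:step}, let $J$ be the least integer with $1-J\delta<\epsilon$, and set
\[
t_j:=(6e^A)^{J-j}\,T,\qquad j=0,\dots,J.
\]
Write $\beta_p=e^{f_p}\alpha_p$ and set $\alpha^0_p:=e^{uf_p}\alpha_p$, with $u$ as in Proposition~\ref{prop:generic}. The periodic points of $\alpha_p^0$ in $C_p$ form a null set. By \eqref{closed} and the compactness of $Q$ and $M\setminus O$, we can take $u$ so small that $P_T(\alpha^0_p)\subset O$ for every $p$.

Starting from $\alpha^0_p$ and $C^0:=C$, we construct for $j\leq J$ families $\alpha^j_p$ between $\alpha_p$ and $\beta_p$ and compact sets $C^j\subset C$ such that
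\[
P_t(\alpha^j_p)\subset P_t(\alpha^0_p)\ \text{ for }t\leq t_j,\qquad
\alpha^j_p=\beta_p\ \text{ on }C_p\setminus C^j_p,\qquad
\mu(C^j_p)\leq1-j\delta .
\]
Suppose that this has been done for some $j<J$. By the first property, $C^j_p\cap P_{t_j}(\alpha^j_p)$ is a null set. So Proposition~\ref{prop:step} applies to $\alpha^j_p$, $\beta_p$ and $C^j$, with $t_{j+1}$ in place of $T$ and with $m=1-j\delta\geq\epsilon$. It yields $\alpha^{j+1}_p$ and $C^{j+1}$ with the three properties. For the second one, note that $\alpha^{j+1}_p=\beta_p$ wherever $\alpha^j_p=\beta_p$.

The family $\gamma_p:=\alpha^J_p$ satisfies the required estimate. Both $P_T(\gamma_p)$ and $P_T(\alpha_p)$ are contained in the open set $O$, on which $\gamma_p=\alpha_p$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $\beta=e^f\alpha$. Choose a smooth function $\zeta:M\to[0,1]$ which vanishes on an open neighborhood $O$ of the compact set $P_T(\alpha)$ and satisfies $\mu(\{\zeta\neq1\}\setminus P_T(\alpha))<\epsilon/3$. Set $\beta':=e^{\zeta f}\alpha$, and choose a compact set $C\subset\{\alpha\neq\beta'\}$ with $\mu(\{\alpha\neq\beta'\}\setminus C)<\epsilon/3$. Apply Proposition~\ref{prop:main} with $k=0$ to $\alpha$, $\beta'$, $C$ and $\epsilon/3$. The resulting form $\gamma$ lies between $\alpha$ and $\beta$ and satisfies (i). Statement (ii) follows from the inclusion
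\[
\{\gamma\neq\beta\}\subset\{\zeta\neq1\}\cup\bigl(\{\alpha\neq\beta'\}\setminus C\bigr)\cup\bigl(C\cap\{\gamma\neq\beta'\}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We begin with (ii). By the assumption on $\Lambda$, there is $T<T_{\min}(\Lambda\beta)$ with $T^{n+1}>c\vol(\beta)$. Theorem~\ref{thmB} with $\alpha=\Lambda\beta$ gives a form $\gamma$ with $\beta\leq\gamma\leq\Lambda\beta$, $T_{\min}(\gamma)>T$ and $\mu(\{\gamma\neq\beta\})<\epsilon$. Moreover,
\begin{equation}\label{volume}
\vol(\gamma)\leq\vol(\beta)+\Lambda^{n+1}\int_{\{\gamma\neq\beta\}}\beta\wedge d\beta^n .
\end{equation}
Hence $\rho(\gamma)>c$ when $\epsilon$ is small, as we may assume.

We turn to (i). Fixing $\alpha_*\in\F$, we identify $\F$ with the Fr\'echet space $C^\infty(M)$ by $f\mapsto e^f\alpha_*$. The set $\F_c$ is open, and it is non-empty by (ii). By a theorem of Palais \cite[Theorem 15]{pal66}, a weakly contractible open subset of a Fr\'echet space is contractible. So it is enough to show that, for $k\geq1$, every continuous map $\partial Q\to\F_c$ is null-homotopic.

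Extend such a map continuously to a map $Q\to\F$, and approximate the extension by a smooth family $\beta_p$, using a partition of unity on $Q$. If the approximation is close enough, the linear homotopy between the two maps on $\partial Q$ stays in $\F_c$. Since $\rho$ is invariant under rescaling, we may also assume that $\vol(\beta_p)=1$ for every $p$.

By lower semicontinuity, there is $T$ with $T^{n+1}>c$ and $T_{\min}(\beta_p)>T$ for all $p\in\partial Q$. For the same reason, the set $\{p\mid T_{\min}(\beta_p)\leq T\}$ is compact, and $T_{\min}(\beta_p)$ has a positive lower bound on $Q$. So there is a smooth function $g:Q\to[0,+\infty)$ vanishing on $\partial Q$ such that $\alpha_p:=e^{g(p)}\beta_p$ satisfies $T_{\min}(\alpha_p)>T$ for every $p$.

Apply Proposition~\ref{prop:main} with $O=\emptyset$ and $C=\{g\geq\epsilon\}\times M$. We obtain a family with $\beta_p\leq\gamma_p\leq e^{g(p)}\beta_p$ and $T_{\min}(\gamma_p)>T$. In particular $\gamma_p=\beta_p$ for $p\in\partial Q$. If $g(p)<\epsilon$, then $\vol(\gamma_p)\leq e^{(n+1)\epsilon}$. If $g(p)\geq\epsilon$, then \eqref{volume} with $\Lambda=e^{\max g}$ gives $\vol(\gamma_p)\leq1+K\epsilon$, with $K$ independent of $p$ and $\epsilon$. For small $\epsilon$ we conclude that $\gamma_p\in\F_c$ for every $p\in Q$, which provides the null-homotopy.
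\end{proof}

For the remaining statements we need to change the volume continuously.

\begin{proposition}\label{prop:path}
Let $\alpha\in\F$ and $T,V>0$, and suppose that $\mu(P_T(\alpha))=0$. Then there is a smooth path in $\F$ from $\alpha$ to a form of volume $V$, such that every form $\gamma$ on it satisfies $P_T(\gamma)=P_T(\alpha)$ and equals $\alpha$ near this set. If $V<\vol(\alpha)$, we can also require that $\gamma\leq\alpha$ along the path.
\end{proposition}

\begin{proof}
Fix $K>0$ with $\vol(e^{-K}\alpha)<V<\vol(e^K\alpha)$. Let $\zeta:M\to[0,1]$ be smooth and vanish near $P_T(\alpha)$, with $\mu(\{\zeta\neq1\})<\epsilon$. Apply Proposition~\ref{prop:main} with
\[
Q=[-1,1],\qquad\alpha_p=\alpha,\qquad\beta_p=e^{pK\zeta}\alpha,\qquad C=\{-1,1\}\times\{\zeta=1\}.
\]
Then $\gamma_0=\alpha$, and $\gamma_p\leq\alpha$ for $p\leq0$. The form $\gamma_{\pm1}$ lies between $\alpha$ and $e^{\pm K}\alpha$, and equals $e^{\pm K}\alpha$ outside a set of measure less than $2\epsilon$. For small $\epsilon$ we get $\vol(\gamma_{-1})<V<\vol(\gamma_1)$. The intermediate value theorem, applied on $[-1,0]$ or on $[0,1]$, concludes the proof.
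\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition~\ref{prop:path}, it suffices to find a form with the required orbits and arbitrary volume. We create each orbit by letting the speed \eqref{speed} vanish along a circle. A similar device produces invariant tori in \cite{grz14}.

Take any form in $\F$ together with $\ell$ pairwise disjoint boxes. Multiplying the form by a constant $K$ multiplies the radii of the boxes by $\sqrt K$ and their lengths by $K$. For large $K$ we obtain $\alpha\in\F$ with $T_{\min}(\alpha)>T$ and $\ell$ pairwise disjoint boxes of radius $r$ and length $4L$, where $\pi r^2>T$ and $L\geq T$.

On the $i$-th box write $s:=\pi|z|^2$ and set
\[
g(z,t):=G(s)\,\tau(t)\,\frac{|z_1|^2}{|z|^2}.
\]
Here $\tau:\R\to[0,1]$ is smooth, is supported in $(-L,L)$, and equals $1$ exactly at $0$. The smooth function $G$ has compact support in $(0,\pi r^2)$, vanishes at $T_i$, and satisfies $sG'(s)\geq-1$, with equality exactly at $s=T_i$. Extend $g$ by zero outside the boxes, and let $R$ be the Reeb vector field of $e^g\alpha$. By \eqref{speed},
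\[
dt(R)=e^{-g}\Bigl(1+sG'(s)\,\tau(t)\,\frac{|z_1|^2}{|z|^2}\Bigr)\geq0,
\]
with equality exactly on the circle $\Gamma_i:=\{t=0,\ \pi|z_1|^2=s=T_i\}$.

At the points of $\Gamma_i$ we have $g=0$ and $dg=-ds/T_i$. The tangent vector $w=(2\pi\sqrt{-1}\,z,0)$ of $\Gamma_i$ satisfies $ds(w)=0$, $\alpha(w)=T_i$ and $\imath_wd\alpha=-ds$. Hence $\imath_w(dg\wedge\alpha+d\alpha)=0$, and $\Gamma_i$ is a closed orbit of $R$ of minimal period $T_i$.

Consider any other closed orbit of $R$. If it misses $\supp g$, it is an orbit of $R_\alpha$ and its minimal period exceeds $T$. Suppose that it meets $\supp g$ in the $i$-th box. It cannot stay in this box, because $t$ would then be constant along it and it would coincide with $\Gamma_i$. So it leaves through the end $t=2L$, after crossing the region $L\leq t\leq2L$, where $R=\partial_t$. Its minimal period is therefore larger than $L\geq T$.
\end{proof}

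\begin{proof}[Proof of the Corollary]
We use the following properties of the Ekeland--Hofer capacities $c_1\leq c_2\leq\dots$, see \cite{eh90}. They are monotone under inclusion, they satisfy $c_j(rX)=r^2c_j(X)$, and $c_1$ takes the value $\pi$ on the unit ball. For a starshaped domain $X$, the number $c_j(X)$ is a period, not necessarily minimal, of a closed Reeb orbit on $\partial X$.

(i) The boundary of a domain between the two balls has $T_{\min}\leq c_1\leq\pi R^2$ and contact volume at least $\pi^{n+1}$. So its systolic ratio is at most $R^{2n+2}$. The unit sphere has systolic ratio $1$, and Theorem~\ref{thmA}~(ii) with $\Lambda=R^2$ shows that every $c<R^{2n+2}$ is exceeded.

(ii) We may increase $T$ so that $T\geq c_\ell(X)$. By non-degeneracy, $\partial X$ has finitely many closed orbits of period at most $T$. Proposition~\ref{prop:path} gives a smooth path of starshaped domains $X_p\subset X$, from $X$ to a domain of any prescribed smaller volume, along which the set of these orbits does not change. For $j\leq\ell$, the function $p\mapsto c_j(X_p)$ is continuous, by monotonicity and scaling, and is at most $T$. It takes values in the finite set of periods of $\partial X$ which do not exceed $T$, and is therefore constant.
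\end{proof}

\end{document}
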